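\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Euclidean wormholes of arbitrary topology in Palatini $f(\tilde{R})$ gravity: the exact charge threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\def\tR{\tilde{R}}
\def\cQ{{\cal Q}}
\maketitle

\begin{abstract}
We determine for which charges Palatini $f(\tilde{R})$ gravity coupled to an axion has asymptotically flat Euclidean wormholes, with no assumption on their symmetry or topology. The class of theories includes every analytic convex or concave $f$ with $f(0)=0$ and $f'(0)=1$. We first construct the $O(4)$ symmetric wormhole for each such $f$, and reconstruct $f$ from the profile $\dot a^2=1-C/a^n$ for every $n$ for which this is possible. We then prove that the peak curvature of an arbitrary wormhole gives sharp lower bounds on its charge and on its axion displacement. Where the field equations are elliptic, only the symmetric solution attains them. It follows that wormholes exist for every charge above an explicit number $q_*(f)$ and for no charge below it. For $\tilde{R}+\epsilon\tilde{R}^2$ we find $q_*=96\sqrt3\,|\epsilon|$ if $\epsilon<0$, and $q_*=0$ if $\epsilon\geq0$.
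\end{abstract}

\newpage

\section{Introduction}

Classical wormholes are studied in both signatures. A Lorentzian wormhole is a bridge in space. A Euclidean wormhole is a Riemannian solution with two asymptotically flat ends, and is interpreted as a saddle point for a change of topology. By the splitting theorem of Cheeger and Gromoll \cite{CG} it needs negative Ricci curvature somewhere, and in the solution of Giddings and Strominger \cite{GS} this is supplied by an axion. Such a wormhole carries a charge $q$, and the axion changes by an amount $\Delta\theta$ from one end to the other. The latter quantity underlies the recently proposed imaginary distance bound \cite{MMM}.

Darabi \cite{Darabi} asked which Palatini $f(\tR)$ theories have Euclidean wormholes. He worked in vacuum with the $O(4)$ symmetric profiles $\dot a^2=1-C/a^n$, proposed a function $f$ of Lambert type for $n=2$, compared it with $\tR+\epsilon\tR^2$, $\epsilon<0$, and left $n=4$ unsolved. However, vacuum Palatini gravity reduces to Einstein gravity with a cosmological constant \cite{FFV}. As we recall in section 2, these profiles therefore require a source. With an axion or a similar scalar as the source, symmetric wormholes have been studied for a Born--Infeld kinetic term \cite{Lu}, for non-minimal couplings in Palatini and metric-affine gravity \cite{Cheong,TY}, for an $R^2$ term \cite{Kanazawa}, and for a Gauss--Bonnet coupling \cite{KR}. The first order effect of four-derivative terms on the action is given in \cite{Andriolo}.

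Much less is known when the symmetry is dropped. Extending a theorem of Yazadjiev \cite{Yaz}, Nozawa, Miyamoto and Torii \cite{NMT} have proved a sharp inequality for static wormholes. Its ultrastatic five dimensional case says that every Euclidean axion wormhole of Einstein gravity has $\Delta\theta\geq\pi\sqrt{3/2}$, with equality only for the Giddings--Strominger solution. They have also found ``wormrings'', which give Euclidean wormholes on $S^2\times S^2$ with two points removed. Hence non-symmetric wormholes do exist, and the failure of the $O(4)$ ansatz at some charge does not by itself exclude a wormhole of that charge.

In the present paper we answer the existence question without any ansatz. The answer is expressed through the function
\begin{equation}\label{Q}
\cQ^2=\frac{216\,f'^3\,(\tR f'-2f)}{(2\tR f'-3f)^3}.
\end{equation}
We show that the symmetric wormhole with curvature $\tR$ at its throat has charge $\cQ$, and that any other wormhole with the same peak curvature has a larger charge and a larger displacement. This fixes the threshold $q_*(f)$ below which there is no wormhole of any topology. The displacement bound extends the Euclidean case of \cite{NMT} to nonlinear $f$. To our knowledge the charge bound is new even for $f=\tR$.

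The proof compares the gradient of the axion with that of a symmetric solution. The idea of such a comparison is due to Modica \cite{Modica}; see \cite{AX} for quasilinear equations under a Ricci lower bound, and \cite{BS} for a related use of spherical reference solutions in the theory of static stars. Here no Ricci bound is given in advance, and the comparison has to use the Einstein equations themselves. In section 2 we pass to the Einstein frame. In section 3 we find the symmetric solutions and solve the reconstruction problem. Section 4 contains the main result, and section 5 applies it to the two models of \cite{Darabi}.

\section{Dynamical equivalence between Palatini $f(\tR)$ gravity and Einstein gravity with a nonlinear axion}

In units $8\pi G=1$, we take the Euclidean action
\begin{equation}\label{action}
S=\int d^4x\sqrt{g}\left(-\frac12f(\tR)+\frac1{12}H_{\mu\nu\lambda}H^{\mu\nu\lambda}\right),
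\end{equation}
where $\tR=g^{\mu\nu}R_{\mu\nu}(\tilde\Gamma)$, the connection $\tilde\Gamma$ is torsion free and independent of the metric, and $H$ is a closed three-form. Varying $H$ by closed forms of compact support gives, by Poincar\'e duality, $*H=d\theta$ for a single-valued function $\theta$.\footnote{If only exact variations are allowed, $*H$ need only be closed. The two prescriptions agree when the first Betti number vanishes, as it does for the wormrings. Throughout the paper $\theta$ is single valued.} Since $dH=0$, the axion $\theta$ is harmonic for $g$. The metric equation is
\begin{equation}\label{metric}
f'R_{(\mu\nu)}(\tilde\Gamma)-\frac12fg_{\mu\nu}=\frac12|d\theta|_g^2\,g_{\mu\nu}-\partial_\mu\theta\,\partial_\nu\theta ,
\end{equation}
and the connection equation makes $\tilde\Gamma$ the Levi-Civita connection of $\bar g=f'g$. This reduction is standard \cite{SF}. We introduce
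\begin{equation}\label{defs}
\Phi=f',\qquad T=\tR\Phi-2f,\qquad \bar U=\frac{\tR\Phi-f}{2\Phi^2}.
\end{equation}
The trace of Eq.(\ref{metric}) is $|d\theta|^2_g=T$, and the field equations become
\begin{equation}\label{E}
\bar R_{\mu\nu}=\bar U\bar g_{\mu\nu}-\frac{\partial_\mu\theta\,\partial_\nu\theta}{\Phi},\qquad
\bar\nabla^\mu\left(\frac{\partial_\mu\theta}{\Phi}\right)=0,\qquad
|d\theta|^2_{\bar g}=\frac T\Phi .
\end{equation}
Conversely, suppose that $\bar g$, $\theta$ and a function $\tR$ satisfy Eqs.(\ref{E}). The trace of the first equation gives $\Phi\bar R=\tR$, so $g=\bar g/\Phi$ solves the original equations.

If $H=0$, the contracted Bianchi identity forces $\bar U$ to be constant. On the other hand, the metric $\bar g=dt^2+a^2d\Omega_3^2$ with $\dot a^2=1-C/a^n$ has an Einstein tensor with $tt$ component $-3C/a^{n+2}$, which is not constant. So the potential $\bar U\propto a^{-n-2}$ chosen in \cite{Darabi} does not give a vacuum solution for any $f$. This is why we include the axion.

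It is convenient to use
\begin{equation}\label{pjL}
\rho=-\tR,\quad p=\sqrt{\frac T\Phi},\quad j=\frac p\Phi,\quad
L=\bar U+\frac12jp=\frac{2\tR\Phi-3f}{2\Phi^2}.
\end{equation}
Here $p$ and $j$ are the Einstein frame norms of $d\theta$ and of the conserved current. Differentiating Eqs.(\ref{defs}) and (\ref{pjL}) we obtain
\begin{equation}\label{dL}
dL-p\,dj=\frac{\Phi\,d\tR-df}{2\Phi^2}=0 .
\end{equation}
Thus the theory is Einstein gravity coupled to a three-form with the nonlinear Lagrangian $L(j)$.

We assume that $f$ is real analytic on an open interval containing $0$, with $f(0)=0$, $f'(0)=1$ and $f'>0$, and that $\tR$ takes its values in this interval. Then $T=\rho+O(\rho^2)$, and
\begin{equation}\label{derivs}
\frac{dp^2}{d\rho}=\frac{f'^2-2ff''}{f'^2},\qquad
\frac{dj^2}{d\rho}=\frac{f'^2+2f''(\tR f'-3f)}{f'^4}.
\end{equation}
Let $[0,\rho_*)$ be the largest interval on which $f(-\rho)$ is defined and $dj^2/d\rho>0$. Either $-\rho_*$ is the end of the domain of $f$, possibly $-\infty$, or it is an interior point at which $dj/d\rho=0$. In the second case we say that there is a {\it fold}.

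We call $f$ {\it admissible} if
\begin{equation}\label{adm}
f'^2>2ff''\qquad\mbox{for }0\leq\rho<\rho_* .
\end{equation}
This means that $dp/dj>0$, so that the axion equation is elliptic for $\rho<\rho_*$. Every convex $f$ is admissible, because $f\leq0$ for $\tR\leq0$. Every concave $f$ is admissible too, because then $d\Phi/d\rho\geq0$ and $p=\Phi j$. From now on $f$ is admissible.

On $0<\rho<\rho_*$ the function $L(j)$ is increasing and convex with $L(0)=0$, so $0<L\leq jp$. The function (\ref{Q}) is $\cQ=j(3/L)^{3/2}$, and
\begin{equation}
\frac{d\ln\cQ}{dj}=\frac1j-\frac{3p}{2L}<0 .
\end{equation}
Hence $\cQ(\rho)$ decreases strictly from $+\infty$ to the limit
\begin{equation}\label{qstar}
q_*=\lim_{\rho\uparrow\rho_*}\cQ(\rho)\geq0 .
\end{equation}

By a {\it wormhole of charge $q$} we mean a smooth solution on a connected oriented four-manifold $M$ without boundary, of the following kind. Outside a compact set, $M$ consists of two ends $M_\pm$, each diffeomorphic to the exterior of a ball in $\mathbb{R}^4$. As $r\to\infty$ on $M_\pm$,
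\begin{equation}\label{AF}
g_{\mu\nu}=\delta_{\mu\nu}+o(1),\qquad \tR\to0,\qquad d\theta=\pm\frac{q}{r^3}\,dr+o(r^{-3}).
\end{equation}
The flux of $H$ is $2\pi^2q$, and we label the ends so that $q\geq0$. Nothing is assumed about the compact part.

On any wormhole $\rho\geq0$. Indeed, the values of $\rho$ form an interval with $0$ in its closure, and small negative values would give $|d\theta|_g^2=T<0$. Moreover $q\neq0$. Otherwise Green's identity for the bounded harmonic function $\theta$ gives $d\theta=0$, and hence $\rho=0$. Then $\bar g$ is complete and Ricci flat with two ends, so it is a cylinder over a compact manifold \cite{CG}, contrary to Eq.(\ref{AF}).

\section{Classical Euclidean wormholes with $O(4)$ symmetry}

For a given $q>0$ we define the following functions of $\rho\in(0,\rho_*)$:
\begin{equation}\label{aWu}
a=\left(\frac qj\right)^{1/3},\qquad W=\frac{a^2L}{3}=\left(\frac q{\cQ}\right)^{2/3},\qquad u=\int_a^\infty p\,da .
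\end{equation}
Any of them can replace $\rho$ as the variable. Both $W$ and $u$ increase with $\rho$ and vanish at $\rho=0$. By Eq.(\ref{dL}),
\begin{equation}\label{G}
G(u)\equiv\frac12\frac{dW}{du}=\frac{a\,(3jp-2L)}{6p}>0 .
\end{equation}
Consider $\bar g=dt^2+a(t)^2\gamma$ and $\dot\theta=p$, where $\gamma$ is a fixed three-metric and $\rho$ is tied to the scale factor by Eq.(\ref{aWu}). The axion equation holds since $a^3j=q$. The normal and tangential Einstein equations in (\ref{E}) are equivalent to
\begin{equation}\label{warp}
\ddot a=pG,\qquad {\rm Ric}(\gamma)=2E\gamma,\qquad E\equiv\dot a^2+W .
\end{equation}
The first equation implies that $E$ is constant. For the unit three-sphere $E=1$.

Let $q>q_*$, and let $\rho_0<\rho_*$ be the unique root of $\cQ(\rho_0)=q$. We solve $\ddot a=pG$ with $a(0)=a(\rho_0)$ and $\dot a(0)=0$, so that $E=1$. The solution is even and strictly convex with $|\dot a|<1$. It therefore exists for all $t$ and tends to infinity in both directions. On each side of the throat the original metric is
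\begin{equation}\label{sol}
g=\frac1{f'}\left[\frac{da^2}{1-(q/\cQ)^{2/3}}+a^2d\Omega_3^2\right],\qquad
a^6=\frac{q^2f'^3}{\tR f'-2f},
\end{equation}
where $\tR\in[-\rho_0,0)$ serves as the radial coordinate. The conditions (\ref{AF}) hold with $r=a$. {\it Thus a wormhole exists for every $q>q_*$.}

We shall need these solutions as functions of $\theta$. Since $du/d\theta=-\dot a$, Eq.(\ref{warp}) says that $u=V(\theta)$, where
\begin{equation}\label{ode}
V''=-G(V),\qquad V'^2+W(V)=E .
\end{equation}
The increasing solution $V_E$ with $V_E(0)=0$ is the inverse of
\begin{equation}\label{Theta}
\Theta_E(u)=\int_0^u\frac{du'}{\sqrt{E-W(u')}} .
\end{equation}
The displacement of the axion across the wormhole (\ref{sol}) is therefore
\begin{equation}\label{Delta}
\Delta(\rho_0)=2\,\Theta_{W(\rho_0)}\big(u(\rho_0)\big).
\end{equation}
At fixed $\rho$ we have $u\propto q^{1/3}$ and $W\propto q^{2/3}$. So the right side of Eq.(\ref{Delta}) does not depend on the value of $q$ used in Eq.(\ref{aWu}), and neither does the function $\rho(\theta)$ defined by $V_{W(\rho_0)}$. At a fold $\Delta(\rho_*)$ is finite, because $G$ has a positive limit there.

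On any wormhole with $\rho<\rho_*$ the action (\ref{action}) equals
\begin{equation}\label{onshell}
S=\int d^4x\sqrt{\bar g}\;w\,jp,\qquad w=\frac{T-f}{2T}=\frac32-\frac L{jp}\geq\frac12 .
\end{equation}
For the solution (\ref{sol}) we have $w\,jp=3\ddot a/a$, and with $v=\dot a$ its action is
\begin{equation}\label{S0}
S_0(q)=12\pi^2\int_0^1a(v)^2\,dv,\qquad W\big(a(v)\big)=1-v^2 .
\end{equation}
For $f=\tR$ we have $W=q^2/6a^4$ and $S_0=\sqrt6\,\pi^3q$. If $f$ is convex, then $\Phi\leq1$ and $L\leq j^2/2$, which lowers $a(v)$ for every $v$. Hence $S_0\leq\sqrt6\,\pi^3q$ for convex $f$, and in the same way $S_0\geq\sqrt6\,\pi^3q$ for concave $f$. Within this class of theories, the first order sign found in \cite{Andriolo} thus persists to all orders.

We now turn to the reconstruction problem of \cite{Darabi}. For this purpose only, we require of $f$ just that it be smooth with $f'>0$. Let the Einstein frame profile $\dot a^2=1-W(a)$ be prescribed, with $W>0$ and $W_a\equiv dW/da<0$. The field equations are equivalent to
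\begin{equation}\label{inv0}
j=\frac q{a^3},\qquad L=\frac{3W}{a^2},\qquad jp=\frac{2W-aW_a}{a^2}.
\end{equation}
Eqs.(\ref{defs}) and (\ref{pjL}) invert to $\Phi=p/j$, $\tR=\Phi(4L-3jp)$ and $f=2\Phi^2(L-jp)$. So necessarily
\begin{equation}\label{inv}
\Phi=\frac{a^4(2W-aW_a)}{q^2},\quad
\tR=\frac{3\Phi(2W+aW_a)}{a^2},\quad
f=\frac{2\Phi^2(W+aW_a)}{a^2}.
\end{equation}
Conversely, the functions (\ref{inv0}) obey $dL=p\,dj$, and the first equality in (\ref{dL}) then gives $df=\Phi\,d\tR$. Whenever $d\tR/da\neq0$, Eq.(\ref{inv}) therefore defines a function $f(\tR)$ which has the prescribed solution. It is unique on the range of $\tR$.

For $W=C/a^n$ with $n>0$ we obtain
\begin{equation}
\Phi=\frac{(n+2)C}{q^2}\,a^{4-n},\qquad \tR=\frac{3(4-n^2)C^2}{q^2}\,a^{2-2n}.
\end{equation}
If $n=1$ or $n=2$, then $\tR$ is constant while $f'(\tR)$ is not, so no $f$ exists. For every other $n$, Eq.(\ref{inv}) gives $\tR f'=mf$, that is
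\begin{equation}\label{power}
f\propto|\tR|^{m},\qquad m=\frac{3(n-2)}{2(n-1)} .
\end{equation}
In particular, $n=4$ singles out Einstein gravity. It is also the only one of these profiles for which $\Phi$ has a finite nonzero limit at infinity.

\section{Classical Euclidean wormholes without symmetry}

Let $M$ be an arbitrary wormhole of charge $q$. In this section all norms and derivatives refer to $\bar g$. By Eq.(\ref{AF}), $\theta$ has a limit on each end. We take the limits to be $0$ on $M_-$ and $\Delta\theta$ on $M_+$. Then $\theta\sim q/2r^2$ on $M_-$. Since $\theta$ is harmonic for $g$, the maximum principle gives $0<\theta<\Delta\theta$ on $M$.

Through $\rho$, the quantities (\ref{aWu}) are now functions on $M$, although $a$ is no longer the radius of a sphere. We extend $u$ continuously by $u=0$ where $\rho=0$. If there is a fold, the solution may cross it, and we put $u=u(\rho_*)$ where $\rho\geq\rho_*$. We write
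\begin{equation}
\rho_m=\max_M\rho,\qquad \hat\rho=\min(\rho_m,\rho_*),\qquad \hat W=W(\hat\rho)=\left(\frac{q}{\cQ(\hat\rho)}\right)^{2/3}.
\end{equation}
On the ends $\Phi\to1$ and $j\sim q/r^3$, so $a\sim r$ and $u\sim q/2r^2$. In particular,
\begin{equation}\label{slope}
u/\theta\to1\qquad\mbox{at infinity on }M_- .
\end{equation}

\subsection*{An elliptic equation for $u$}

In the open set $0<\rho<\rho_*$ we have $d\theta\neq0$. The level sets $\Sigma$ of $\theta$ have unit normal $\nu=\bar\nabla\theta/p$ and lapse $N=1/p$. The vector field $D=N\nu$ satisfies $D\theta=1$. Let $K={\rm div}\,\nu$, and let $\sigma$ be the trace-free part of the second fundamental form of $\Sigma$. The variation of the mean curvature along $D$ is given by the Raychaudhuri identity
\begin{equation}\label{Ray}
DK=-\nabla_\Sigma^2N-N\left(|\sigma|^2+\frac13K^2+\bar R_{\alpha\beta}\nu^\alpha\nu^\beta\right).
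\end{equation}
The axion equation reads ${\rm div}(j\nu)=0$. Together with Eqs.(\ref{E}), (\ref{aWu}) and (\ref{G}), it gives
\begin{equation}
K=\frac{3\,\nu(a)}a,\qquad Du=-\nu(a),\qquad
\bar R_{\alpha\beta}\nu^\alpha\nu^\beta=L-\frac32jp=-\frac{3pG}{a}.
\end{equation}
It follows that $DK+NK^2/3=-3D^2u/a$, and Eq.(\ref{Ray}) becomes
\begin{equation}\label{key}
D^2u+G(u)-\frac a3\nabla^2_\Sigma N=\frac a3N|\sigma|^2 .
\end{equation}
This is the form which Eq.(\ref{ode}) takes in the absence of symmetry.

Let $z$ be a point with $0<\rho(z)<\rho_*$, and let $V$ solve $V''=-G(V)$ near $\theta(z)$. Suppose that $\psi=u-V(\theta)$ is nonpositive near $z$ and vanishes at $z$. The lapse is a function of $u$, and $N_u<0$ by Eq.(\ref{adm}). Since $u-\psi$ is constant on each $\Sigma$, Eq.(\ref{key}) gives
\begin{equation}\label{psi}
D^2\psi+\frac a3|N_u|\nabla_\Sigma^2\psi-\frac a3N_{uu}\nabla_\Sigma u\cdot\nabla_\Sigma\psi+c\,\psi=\frac a3N|\sigma|^2\geq0,
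\end{equation}
where $c=\int_0^1G'(V+s\psi)\,ds$. The left side is a linear operator on $\psi$ with continuous coefficients. Its principal part,
$$
N^2\nu^\alpha\nu^\beta+\frac a3|N_u|\left(\bar g^{\alpha\beta}-\nu^\alpha\nu^\beta\right),
$$
is positive definite. As $\psi\leq0$, the inequality remains true when $c$ is replaced by $\min(c,0)$. Hopf's strong maximum principle (\cite{GT}, Theorem 3.5) then gives $\psi=0$ near $z$. We have proved the following {\it contact property}:

\begin{quote}
{\it If $0<\rho(z)<\rho_*$, and $u\leq V(\theta)$ near $z$ with equality at $z$, then $u=V(\theta)$ and $\sigma=0$ near $z$.}
\end{quote}

\subsection*{The bounds}

Fix $E>\hat W$ and consider the continuous function
\begin{equation}
P_E=\Theta_E(u)-\theta .
\end{equation}
It tends to $0$ on $M_-$ and to $-\Delta\theta$ on $M_+$. Suppose that its supremum $s$ is positive. Then $Z=\{P_E=s\}$ is compact and not empty. At a point $z\in Z$ we have $u>0$, because $\theta>0$. There are three cases.

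\begin{enumerate}
\item If $\rho(z)<\rho_*$, then $u\leq V_E(\theta+s)$ near $z$, with equality at $z$. By the contact property $P_E=s$ near $z$.
\item If $\rho(z)=\rho_*$, then $u$ is differentiable at $z$ with $du=0$, since $dj/d\rho=0$ at a fold. But $p(\rho_*)>0$, so $dP_E=-d\theta\neq0$. This cannot happen at a maximum.
\item If $\rho(z)>\rho_*$, then $u$ is constant near $z$, so $\theta$ has a local minimum there. By the maximum principle $\theta$ is constant near $z$, and again $P_E=s$ near $z$.
\end{enumerate}

Thus $Z$ is open as well as compact, which is impossible since $M$ is connected and not compact. Hence $\Theta_E(u)\leq\theta$ on $M$.

We divide this inequality by $\theta$ and go to infinity on $M_-$. Eq.(\ref{slope}) gives $E^{-1/2}\leq1$. Since $E>\hat W$ was arbitrary, $\hat W\geq1$, that is
\begin{equation}\label{b1}
q\geq\cQ(\hat\rho).
\end{equation}
Letting $E\downarrow\hat W$, and repeating the argument with the two ends exchanged, we also find
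\begin{equation}\label{grad}
\Theta_{\hat W}(u)\leq\min(\theta,\Delta\theta-\theta)\qquad\mbox{on }M .
\end{equation}
At a point where $\rho=\rho_m$ this gives
\begin{equation}\label{b2}
\Delta\theta\geq\Delta(\hat\rho).
\end{equation}

Suppose in addition that $\rho_m<\rho_*$ and that $w$ is a nonincreasing function of $\rho$ on $[0,\rho_m]$. By Eq.(\ref{grad}) we have $u\leq\bar u(\theta)$, where
$$
\bar u(\theta)=V_{\hat W}\Big(\min\big\{\theta,\ \Delta\theta-\theta,\ \Delta(\rho_m)/2\big\}\Big).
$$
So $w(u)\geq w(\bar u(\theta))$ in Eq.(\ref{onshell}). We apply the divergence theorem to $\chi(\theta)\Phi^{-1}\bar\nabla\theta$, where $\chi'=w(\bar u)$, and obtain
\begin{equation}\label{b3}
\frac Sq\geq2\pi^2\int_0^{\Delta\theta}w(\bar u)\,d\theta
=\frac{S_0(\hat q)}{\hat q}+2\pi^2w(\rho_m)\big(\Delta\theta-\Delta(\rho_m)\big)
\geq\frac{S_0(\hat q)}{\hat q},
\end{equation}
with $\hat q=\cQ(\rho_m)$. In the middle step we used the scaling noted after Eq.(\ref{Delta}).

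\subsection*{The cases of equality}

Let $\rho_m<\rho_*$. The solution (\ref{sol}) saturates all three bounds, and we now show that no other wormhole does. If $S/q=S_0(\hat q)/\hat q$, then Eq.(\ref{b3}) forces equality in (\ref{b2}). So it is enough to treat (\ref{b1}) and (\ref{b2}).

Suppose that $\Delta\theta=\Delta(\rho_m)$. We continue $V_{\hat W}$ through its maximum as a solution of Eq.(\ref{ode}) on $(0,\Delta\theta)$. Then Eq.(\ref{grad}) says that $u\leq V_{\hat W}(\theta)$ on $M$. Equality holds where $\rho=\rho_m$, and the contact property applies there.

Suppose instead that $q=\cQ(\rho_m)$, so that $\hat W=1$ and $P_1\leq0$. Choose $\theta_1>0$ so small that the set $\{\theta\leq\theta_1\}$ lies far out in $M_-$, where $0<W<1/2$. The level set $\{\theta=\theta_1\}$ is compact. If $P_1<0$ on it, then $P_E<0$ on it for some $E\in(1/2,1)$. A positive supremum of $P_E$ on $\{\theta\leq\theta_1\}$ would be attained on a compact set, which is open in $M$ by case 1 above. So $P_E\leq0$ there, and Eq.(\ref{slope}) gives $E\geq1$, a contradiction. Hence $P_1$ vanishes at a point of the level set, and the contact property applies at that point.

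In both cases there is an open set on which $u=V_{\hat W}(\theta)$ and $\sigma=0$. There the lapse depends only on $\theta$, and the second fundamental form is pure trace with $K=3\dot a/a$, where $dt=Nd\theta$. Therefore $\bar g=dt^2+a(t)^2\gamma$ locally. By Eq.(\ref{warp}), ${\rm Ric}(\gamma)=2\hat W\gamma$, so the three-metric $\gamma$ has constant curvature $\hat W$. Rescaling it to unit curvature replaces $a$ by $a\hat W^{-1/2}$ and $q$ by $q\hat W^{-3/2}=\cQ(\rho_m)$. Thus an open piece of $M$ coincides with a piece of the solution (\ref{sol}) with $\rho_0=\rho_m$, which we call $M_0$.

It remains to extend this identification. By Eq.(\ref{adm}), $\Phi$ and $\bar U$ are analytic functions of $|d\theta|^2$ for $0\leq\rho\leq\rho_m$. In harmonic coordinates, the first two equations (\ref{E}) form an analytic second order system for $(\bar g,\theta)$ with diagonal principal part. The metric block is the Laplacian, and the axion block has the positive eigenvalues $j/p$ and $dj/dp$. The system is elliptic, so its smooth solutions are analytic \cite{Morrey,DK}.

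An isometric immersion of a connected open subset of a simply connected analytic Riemannian manifold into a complete analytic one extends to the whole manifold (\cite{KN}, Chapter VI, Theorem 6.3). We obtain a local isometry $M_0\to M$, which is a covering because $M_0$ is complete. The two ends of $M$ are simply connected, so a covering with $k$ sheets has at least $2k$ ends. Hence $k=1$. By analyticity the axions agree up to a constant, and so do $\rho$ and $g$.

We have arrived at the main result.

\begin{quote}
{\it Let $f$ be admissible. Every wormhole, whatever its topology, satisfies
$$
q\geq\cQ(\hat\rho),\qquad\Delta\theta\geq\Delta(\hat\rho),\qquad
\hat\rho=\min\Big(\max_M|\tR|,\ \rho_*\Big).
$$
If $\max_M|\tR|<\rho_*$, equality in either bound holds exactly for the $O(4)$ solution (\ref{sol}). Wormholes exist for every $q>q_*$ and for no $q<q_*$. At $q=q_*$ there is none with $\max_M|\tR|<\rho_*$, and hence none at all if $f$ has no fold.}
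\end{quote}

The last two sentences follow from section 3, Eq.(\ref{b1}) and the strict decrease of $\cQ$.

For $f=\tR$ we have $G=2u/3$ and $\Delta=\pi\sqrt{3/2}$, so (\ref{b2}) reduces to the inequality of \cite{NMT}. The bound (\ref{b1}) becomes
\begin{equation}\label{GR}
q\,\max_M|R|\geq6\sqrt6 ,
\end{equation}
with equality only for the Giddings--Strominger wormhole. The ultrastatic wormrings provide an independent check. In the notation of \cite{NMT}, with $\alpha=0$ and $\phi=\sqrt2\,\theta$, they have $q=4\sqrt2\,\mu r_0^2$, and $|R|=2(1+\mu^2)/(\mu^2r_0^2)$ at $x=y=0$. The product is $8\sqrt2\,(\mu+\mu^{-1})\geq16\sqrt2$, which indeed exceeds $6\sqrt6$.

\section{Classical Euclidean wormholes in the quadratic and Lambert theories}

We first take $f=\tR+\epsilon\tR^2$ with $\epsilon\neq0$, on the interval where $f'>0$. It is admissible for either sign of $\epsilon$. Here $\Phi=1-2\epsilon\rho$, $T=\rho$ and $w=1-\epsilon\rho/2$, and
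\begin{equation}\label{quad}
\cQ^2=\frac{216\,(1-2\epsilon\rho)^3}{\rho^2(1+\epsilon\rho)^3},\qquad
\frac{dj^2}{d\rho}=\frac{1+4\epsilon\rho}{\Phi^4}.
\end{equation}
From Eqs.(\ref{aWu}) and (\ref{G}) we find
\begin{equation}
\frac{du}{d\rho}=\frac{q^{1/3}(1+4\epsilon\rho)}{6\rho^{2/3}\Phi},\qquad
G=\frac{(q\rho)^{1/3}(2-\epsilon\rho)}{6\Phi},
\end{equation}
and therefore
\begin{equation}
\frac{dG}{du}=\frac23\left[1-\left(\frac{3\epsilon\rho}{1+\epsilon\rho}\right)^2\right]^{-1}.
\end{equation}
So $G(u)$ is strictly convex with $G(0)=0$, and $G(u)/u$ increases from $2/3$. With $u_0=u(\rho_0)$, Eq.(\ref{Delta}) can be written as
\begin{equation}\label{period}
\Delta(\rho_0)=2\int_0^1ds\left[2\int_s^1\frac{G(u_0s')}{u_0}\,ds'\right]^{-1/2}.
\end{equation}
This shows that, for both signs of $\epsilon$, $\Delta(\rho_0)$ decreases strictly from $\pi\sqrt{3/2}$.

For $\epsilon<0$, the sign considered in \cite{Darabi}, there is a fold at $\rho_*=1/(4|\epsilon|)$. Eq.(\ref{quad}) gives
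\begin{equation}\label{qquad}
q_*=96\sqrt3\,|\epsilon| .
\end{equation}
To evaluate $\Delta(\rho_*)$ we take $q=q_*$ and put $\rho=\rho_*y^3$. Then
$$
du=\sqrt{12}\,\frac{1-y^3}{2+y^3}\,dy,\qquad
1-W=\frac{(1-y)^2(y^3+2y^2+4y+2)}{2+y^3}.
$$
Hence {\it every wormhole of the theory with $\epsilon<0$ has $q\geq96\sqrt3\,|\epsilon|$ and}
\begin{equation}\label{dquad}
\Delta\theta\geq4\sqrt3\int_0^1\frac{(1+y+y^2)\,dy}{\sqrt{(2+y^3)(y^3+2y^2+4y+2)}} .
\end{equation}
Both constants are optimal, since the solutions (\ref{sol}) approach them as $q\downarrow q_*$. The constant in Eq.(\ref{dquad}) is independent of $\epsilon$, and is strictly smaller than the value $\pi\sqrt{3/2}$ of Einstein gravity.

For $\epsilon>0$ there is no fold, $\rho_*=1/(2\epsilon)$ and $q_*=0$. So wormholes exist for every positive charge. Since $w$ decreases, the action bound (\ref{b3}) holds for all of them. As $q\to0$, both $u_0/q^{1/3}$ and $dG/du$ at the throat diverge, and Eq.(\ref{period}) gives $\Delta\to0$. Thus every displacement in $(0,\pi\sqrt{3/2})$ occurs. Moreover $a^2W=q^{4/3}\rho^{1/3}(1+\epsilon\rho)/6$, and $\rho\to\rho_*$ when $q\to0$ with $a/a(0)$ fixed. Therefore $W\to a(0)^2/a^2$. The profile $n=2$, which is not an exact solution for any $f$, is recovered as the small charge limit of this theory.

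Next we take the Lambert function of \cite{Darabi}, normalized so that $f(0)=0$ and $f'(0)=1$:
\begin{equation}
f=-\frac{\ell^2+2\ell}{4C_1},\qquad \ell\,e^{\ell}=-2C_1\tR,\qquad \ell>-1 .
\end{equation}
We have $f'=e^{-\ell}$ and $f''=2C_1e^{-2\ell}/(1+\ell)$. So $f$ is convex for $C_1>0$ and concave for $C_1<0$, and it is admissible in both cases. We find
\begin{equation}\label{Lam}
j^2=\frac{\ell(1+\ell)\,e^{3\ell}}{2C_1},\qquad
\cQ^2=\frac{6912\,C_1^2\,(1+\ell)\,e^{-3\ell}}{\ell^2(2+3\ell)^3}.
\end{equation}
For $C_1>0$, negative $\tR$ corresponds to $0<\ell<\infty$. There is no fold and $q_*=0$. For $C_1<0$ it corresponds to $\ell<0$, and there is a fold where $3\ell^2+5\ell+1=0$. The threshold $q_*$ is then the value of $\cQ$ at $\ell=(\sqrt{13}-5)/6$.

\section*{Conclusions}

The wormhole profiles proposed for vacuum Palatini $f(\tR)$ gravity need a source. With an axion as that source, the existence problem can be solved for a whole class of functions $f$, and without symmetry. We obtained the $O(4)$ solution for every admissible $f$, and the function $f$ for every power law profile that has one. We then showed that, at a given peak curvature below $\rho_*$, the $O(4)$ solution is the unique wormhole of least charge and of least axion displacement. Consequently the threshold $q_*(f)$ found with the symmetric ansatz cannot be lowered by changing the shape or the topology of the wormhole.

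Two questions are left open. When $f$ has a fold, we have not decided whether a wormhole which reaches the fold exists at the single charge $q=q_*$. Also, the action bound (\ref{b3}) compares wormholes of equal peak curvature. For nonlinear $f$ we have not shown that the $O(4)$ solution has the least action among wormholes of equal charge.

\begin{thebibliography}{99}
\bibitem{CG} J. Cheeger and D. Gromoll, J. Diff. Geom. {\bf 6} (1971) 119.
\bibitem{GS} S. B. Giddings and A. Strominger, Nucl. Phys. B {\bf 306} (1988) 890.
\bibitem{MMM} J. Maldacena, A. Maloney and B. McPeak, {\it Wormholes and the imaginary distance bound}, arXiv:2605.05336.
\bibitem{Darabi} F. Darabi, {\it Classical Euclidean wormhole solutions in Palatini $f(\tilde R)$ cosmology}, arXiv:1110.5485.
\bibitem{FFV} M. Ferraris, M. Francaviglia and I. Volovich, Class. Quantum Grav. {\bf 11} (1994) 1505.
\bibitem{Lu} H. Q. Lu et al., {\it The classical wormhole solution and wormhole wavefunction with a nonlinear Born-Infeld scalar field}, arXiv:gr-qc/0204013.
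\bibitem{Cheong} D. Y. Cheong et al., {\it Axion quality problem and non-minimal gravitational coupling in the Palatini formulation}, arXiv:2210.11330.
\bibitem{TY} S. Takeshita and N. Yoshioka, {\it Axionic wormholes in metric-affine gravity}, arXiv:2609.11010.
\bibitem{Kanazawa} Y. Kanazawa, {\it Axionic wormholes with $R^2$ correction in metric and Palatini formulations}, arXiv:2310.14641.
\bibitem{KR} A. Kehagias and A. Riotto, {\it Scalar Gauss-Bonnet wormholes and the imaginary distance bound}, arXiv:2609.28456.
\bibitem{Andriolo} S. Andriolo, T.-C. Huang, T. Noumi, H. Ooguri and G. Shiu, {\it Duality and axionic weak gravity}, arXiv:2004.13721.
\bibitem{Yaz} S. Yazadjiev, {\it Uniqueness theorem for static wormholes in Einstein-phantom scalar field theory}, arXiv:1707.03654.
\bibitem{NMT} M. Nozawa, U. Miyamoto and T. Torii, {\it Wormrings in five dimensions}, arXiv:2612.38315.
\bibitem{Modica} L. Modica, Comm. Pure Appl. Math. {\bf 38} (1985) 679.
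\bibitem{AX} B. Andrews and C. Xiong, {\it Gradient estimates via two-point functions for elliptic equations on manifolds}, arXiv:1808.09615.
\bibitem{BS} R. Beig and W. Simon, Commun. Math. Phys. {\bf 144} (1992) 373.
\bibitem{SF} T. P. Sotiriou and V. Faraoni, Rev. Mod. Phys. {\bf 82} (2010) 451.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, 1983).
\bibitem{Morrey} C. B. Morrey, Amer. J. Math. {\bf 80} (1958) 198.
\bibitem{DK} D. DeTurck and J. Kazdan, Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981) 249.
\bibitem{KN} S. Kobayashi and K. Nomizu, {\it Foundations of Differential Geometry}, Vol. I (Interscience, 1963).
\end{thebibliography}

\end{document}
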